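\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=25mm,bottom=25mm,left=27mm,right=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\cond}{cond}

\begin{document}
\title{On short digamma relations and the transcendence of infinite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J81, 11J86, 33B15}

\begin{abstract}
Let $Q$ be a polynomial with simple rational zeros. Conditions for the transcendence of $\sum P(n)/Q(n)$ were found by Saradha and Tijdeman when $Q$ has degree three, and by Yuan and Li in degree four. We treat every degree. For rational $P$ and $\deg Q=k$, the exceptional sums form finitely many effectively computable linear families. They all come from Gauss's multiplication formula at primes $p\le (e^\gamma+o(1))k\log k$, and this bound is optimal up to a factor $O(\log k)$. In degree five we give the complete list, which consists of two families and eighteen sporadic relations. We also determine the exceptions of degree at most four when $P$ has arbitrary algebraic coefficients. The main step is an analogue, for the digamma function, of Mann's theorem on vanishing sums of roots of unity.
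\end{abstract}
\maketitle

\section{Introduction}\label{SEC:INTRO}
In his paper on Euler constants for arithmetic progressions, Lehmer \cite{LEHMER} evaluated series of the form
\begin{equation}\label{EQN:T}
T=\sum_{n=0}^{\infty}\frac{P(n)}{Q(n)}
\end{equation}
in terms of logarithms of algebraic numbers. Here $Q\in\Q[X]$ has only simple rational zeros, none of them a non-negative integer, and $P\in\bQ[X]$ has degree at most $\deg Q-2$. Adhikari, Saradha, Shorey and Tijdeman \cite{ASST} deduced from Baker's theorem that such a sum is either transcendental or equal to a computable algebraic number. This leaves the following problem.

\begin{Prob}\label{PROB}
For a given degree of $Q$, determine all the cases in which $T$ is not transcendental.
\end{Prob}

Saradha and Tijdeman \cite{ST} treated degree three (see also the survey \cite{TIJDEMAN}). Yuan and Li \cite{YUAN-LI} treated degree four when the zeros of $Q$ lie in $[-1,0)$. The standard tools in this subject are the theorem of Baker, Birch and Wirsing \cite{BBW} and the criterion of Okada \cite{OKADA}. They apply when $P$ has rational coefficients, or more generally when a certain cyclotomic polynomial is irreducible over the field of coefficients. They decide any single sum by means of a linear system whose size grows with the common denominator of the poles. The difficulty in Problem \ref{PROB} is that this denominator is unbounded. To our knowledge, no degree above four has been settled.

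It is convenient to state the results in terms of $\psi=\Gamma'/\Gamma$. By a \emph{divisor} we mean a finite formal sum $c=\sum c(x)[x]$ of points $x\in\Q/\Z$ with algebraic coefficients. It is \emph{rational} if the coefficients are rational. Its \emph{length} is the number of non-zero coefficients, and $\deg c$ is their sum. We put
\[ \psi(c)=\sum_x c(x)\psi(\langle x\rangle), \]
where $\langle x\rangle$ is the representative of $x$ in $(0,1]$. We call $c$ a \emph{relation} if $\deg c=0$ and $\psi(c)=0$.

Write $P/Q=\sum_i c_i/(X+r_i)$ and $c=\sum_i c_i[r_i]$. Then $c$ has degree zero and length at most $\deg Q$, and $T=-\sum_i c_i\psi(r_i)$. Since $\psi(z+1)=\psi(z)+1/z$, the number $T+\psi(c)$ is algebraic. As $\psi(c)$ is zero or transcendental (Proposition \ref{PROP:CRITERION}), we have
\[ T \text{ is algebraic} \iff c \text{ is a relation}. \]
The case $c=0$ is that of a telescoping series. Thus Problem \ref{PROB} asks for all relations of a given length.

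For a prime $p$ and $z\in\Q/\Z$, put
\[ D_p(z)=p[z]-\sum_{py=z}[y]. \]
This divisor has degree zero, and Gauss's multiplication formula says that $\psi(D_p(z))=p\log p$. For $k\ge2$, let $Y(k)$ be the largest prime $p$ such that
\[ p\prod_{\ell\le p}\Big(1-\frac1\ell\Big)\le k-1, \]
the product being over primes. By Mertens' theorem, $Y(k)\le(e^\gamma+o(1))k\log k$. Our first theorem holds uniformly in the denominators.

\begin{Th}\label{TH:GENERAL}
For every $k\ge2$ there is an effectively computable integer $M(k)$ with the following property. A rational divisor $c$ of length at most $k$ is a relation if and only if
\begin{equation}\label{EQN:GENERAL}
c=\sum_{j=1}^{M(k)}\alpha_jD_{p_j}(z_j)
\end{equation}
for some primes $p_j\le Y(k)$, points $z_j\in\Q/\Z$ and rational numbers $\alpha_j$ such that $\sum_{p_j=p}\alpha_j=0$ for each prime $p$.
\end{Th}

Every odd prime $p\le k/2-1$ is needed in this theorem (Remark \ref{REM:SHARP}). Let us call a subset of $(\Q/\Z)^k$ \emph{linear} if it has the form $\{\beta+\Lambda y: y\in(\Q/\Z)^r\}$, where $r\ge0$ and $\Lambda$ is an integer matrix. We obtain the following answer to Problem \ref{PROB} for rational $P$.

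\begin{Cor}\label{COR:FAMILIES}
For every $k\ge2$ one can compute a finite list of pairs $(X,V)$, with $X\subseteq(\Q/\Z)^k$ linear and $V$ a subspace of $\Q^k$, such that the following holds. For distinct points $x_1,\dots,x_k$ and non-zero rational numbers $c_1,\dots,c_k$, the divisor $\sum c_i[x_i]$ is a relation if and only if $(x_i)\in X$ and $(c_i)\in V$ for some pair on the list.
\end{Cor}

For $k\le5$, a separate argument gives the list itself.

\begin{Th}\label{TH:FIVE}
Up to scalar multiples, the non-zero rational relations of length at most five are the following.
\begin{enumerate}
\item Two relations of length four:
\[ [0]-3[\tfrac12]+[\tfrac14]+[\tfrac34],\qquad 3[\tfrac13]-3[\tfrac23]-[\tfrac16]+[\tfrac56]. \]
\item Two families of length five, with $y\in\Q/\Z$:
\begin{align*}
&[y]+[y+\tfrac12]-2[2y]+[0]-[\tfrac12] && (4y\ne0),\\
&[y]+[y+\tfrac12]-3[2y]-[2y+\tfrac12]+2[4y] && (4y\ne0,\ 6y\ne0).
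\end{align*}
\item Eighteen further relations of length five, namely the following nine and their images under $[x]\mapsto[-x]$:
\begin{align*}
&7[\tfrac12]-3[0]-2[\tfrac34]-[\tfrac18]-[\tfrac58], &
&7[\tfrac14]+[\tfrac34]-2[0]-3[\tfrac18]-3[\tfrac58],\\
&3[\tfrac12]+3[\tfrac23]-3[0]-[\tfrac16]-2[\tfrac56], &
&7[\tfrac13]-8[\tfrac23]+3[\tfrac56]-[\tfrac1{12}]-[\tfrac7{12}],\\
&7[\tfrac16]+2[\tfrac56]-3[\tfrac23]-3[\tfrac1{12}]-3[\tfrac7{12}], &
&8[\tfrac16]+[\tfrac56]-3[\tfrac13]-3[\tfrac1{12}]-3[\tfrac7{12}],\\
&7[\tfrac27]-7[\tfrac47]-[\tfrac1{14}]-2[\tfrac9{14}]+3[\tfrac{11}{14}], &
&7[\tfrac47]-7[\tfrac17]-[\tfrac9{14}]-2[\tfrac{11}{14}]+3[\tfrac1{14}],\\
&7[\tfrac17]-7[\tfrac27]-[\tfrac{11}{14}]-2[\tfrac1{14}]+3[\tfrac9{14}].
\end{align*}
\end{enumerate}
\end{Th}

Lengths at most three and four are the cases of \cite{ST} and \cite{YUAN-LI}, which our proof recovers. The new assertion concerns length five.

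We can also dispense with any hypothesis on the field of coefficients. Put $c^-=\sum c(x)[-x]$ and $\cot(c)=\sum_{x\ne0}c(x)\cot\pi x$.

\begin{Th}\label{TH:ALGEBRAIC}
Let $c$ be a divisor with algebraic coefficients.
\begin{enumerate}
\item The divisor $c$ is a relation if and only if $\cot(c)=0$ and $c+c^-$ is a $\bQ$-linear combination of rational relations supported in the support of $c+c^-$.
\item If $c$ has length at most four, then it is a relation if and only if it is a multiple of $[0]-3[\frac12]+[\frac14]+[\frac34]$ or of
\[ (\tan\pi x)([x]-[-x])-(\tan\pi y)([y]-[-y]) \]
for some rational numbers $0<x<y<\frac12$.
\end{enumerate}
\end{Th}

By the first part, the algebraic relations of length $k$ are described by the rational relations of length at most $2k$ together with one explicit linear equation.

\subsection{An analogue of Mann's theorem}
Mann \cite{MANN} proved that, after a rotation, the orders of the roots of unity in a minimal vanishing sum with rational coefficients are bounded in terms of the number of terms. The corresponding objects here are the following.

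\begin{Def}\label{DEF:NULL}
A rational divisor $c$ is \emph{null} if $\deg c=0$ and $\psi(c)$ is a rational linear combination of logarithms of primes. A non-zero null divisor is \emph{minimal} if no non-empty proper subsum of it is null.
\end{Def}

Write $d(x)$ for the order of $x$ in $\Q/\Z$. Theorem \ref{TH:GENERAL} will be deduced from the next inequality.

\begin{Th}\label{TH:MANN}
Let $c$ be a minimal null divisor of length $k$. Let $n$ be the quotient of the least common multiple by the greatest common divisor of the orders of its points. If $p$ is a prime and $i<j$ are two consecutive values taken by $v_p(d(x))$ on the support of $c$, then
\[ p^{j-i}\,\frac{\varphi(n)}{n}\le k-1. \]
\end{Th}

Equality holds for $c=D_p(0)$, where $k=n=p$.

\subsection{New ingredients and relation to earlier work}
\begin{enumerate}
\item \textbf{Separation by conductors.} The vanishing criterion in Proposition \ref{PROP:CRITERION} is not new. For rational coefficients it is a form of the criteria of Okada \cite{OKADA} and Bharadwaj \cite{BHARADWAJ}. As in \cite{BHARADWAJ}, the conditions are sorted by the conductor of a character, with one further condition for each $\log p$.
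\item \textbf{A support inequality.} Koblitz and Rohrlich \cite{KR} and Aoki \cite{AOKI} used characters to study short relations for the first Bernoulli function, with small integer coefficients. Our coefficients are unrestricted. Expanding the Euler factors in the criterion doubles the number of terms at each prime. Proposition \ref{PROP:SUPPORT} reduces this loss at a prime $\ell$ from $2$ to $\ell/(\ell-1)$.
\item \textbf{The prime two.} At $\ell=2$ that inequality still loses a factor $2$, which is too much for Theorem \ref{TH:FIVE}. Lemma \ref{LEM:RUNS} removes the loss. It uses the fact that the inverse of the Euler factor is a geometric progression whose terms have distinct absolute values.
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{SEC:PRELIM} contains the vanishing criterion and a lemma expressing null divisors through the $D_p(z)$. Theorems \ref{TH:MANN} and \ref{TH:GENERAL} and Corollary \ref{COR:FAMILIES} are proved in Section \ref{SEC:GENERAL}. Sections \ref{SEC:FIVE} and \ref{SEC:ALGEBRAIC} contain the proofs of Theorems \ref{TH:FIVE} and \ref{TH:ALGEBRAIC}. Section \ref{SEC:COMMENTS} records what remains open.

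\subsection{Notations}
The letters $p$ and $\ell$ denote primes, $v_p$ is the $p$-adic valuation and $G_N=(\Z/N\Z)^*$. A Dirichlet character is always identified with the primitive character inducing it. Thus $\chi(p)=0$ exactly when $p\mid\cond\chi$, and the characters of $G_N$ are those with $\cond\chi\mid N$. Functions on $\Q/\Z$ are extended linearly to divisors.

\section{Basic definitions and the vanishing criterion}\label{SEC:PRELIM}
\subsection{Preliminaries}
For $x=a/d$ in lowest terms and a character $\chi$, put
\begin{equation}\label{EQN:E}
e_\chi(x)=\overline{\chi}(a)\,\frac{d}{\varphi(d)}\prod_{p\mid d}\Big(1-\frac{\chi(p)}{p}\Big)\quad\text{if }\cond\chi\mid d,
\end{equation}
and $e_\chi(x)=0$ otherwise. The number \eqref{EQN:E} is never zero. For the trivial character we have $e_1(c)=\deg c$. We also put
\[ \lambda_p(x)=v_p(d)+\frac1{p-1}\quad\text{if }p\mid d,\qquad \lambda_p(x)=0\quad\text{otherwise}. \]
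This is a strictly increasing function of $v_p(d)$.

By orthogonality, the Hurwitz zeta function satisfies
\[ \zeta(s,\langle x\rangle)=\frac{d^s}{\varphi(d)}\sum_{\cond\chi\mid d}\overline{\chi}(a)L(s,\chi)\prod_{p\mid d}\Big(1-\frac{\chi(p)}{p^s}\Big). \]
The constant term of the left side at $s=1$ is $-\psi(\langle x\rangle)$. Hence
\begin{equation}\label{EQN:PSI}
-\psi(\langle x\rangle)=\gamma+\sum_p\lambda_p(x)\log p+\sum_{\chi\ne1}e_\chi(x)L(1,\chi).
\end{equation}
The reflection formula $\psi(1-z)-\psi(z)=\pi\cot\pi z$ now gives
\begin{equation}\label{EQN:COT}
\sum_{\chi\text{ odd}}e_\chi(c)L(1,\chi)=\frac\pi2\cot(c).
\end{equation}

\subsection{Consequences of Baker's theorem}
Baker's theorem \cite[Theorem 2.1]{BAKER} states that if logarithms of algebraic numbers are linearly independent over $\Q$, then together with $1$ they are linearly independent over $\bQ$. The following consequence is well known (compare \cite{BBW,MURTY}).

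\begin{Lemma}\label{LEM:BAKER}
The numbers $1$, $\pi$, $\log p$ ($p$ prime) and $L(1,\chi)$ ($\chi\ne1$ even) are linearly independent over $\bQ$.
\end{Lemma}
\begin{proof}
Fix a common multiple $N$ of the conductors involved. Let $W$ be the tensor product of $\bQ$ with the multiplicative group of totally positive elements of $\Q(\zeta_N)^+$. By Baker's theorem, the map $\log:W\to\mathbb{C}$ is injective, and its image meets $\bQ+\bQ\pi$ only in $0$. For $\chi\neq1$ even of conductor $f$, the non-zero number $L(1,\chi)$ is an algebraic multiple of the image of $\sum_{a\in G_f}\overline{\chi}(a)\otimes|1-\zeta_f^a|^2$ by \cite[Theorem 4.9]{WASHINGTON}. The Galois group acts on this element through $\chi$. It acts trivially on the independent elements $1\otimes p$. Since the eigenspaces are independent, the lemma follows.
\end{proof}

\begin{Prop}\label{PROP:CRITERION}
Let $c$ be a divisor of degree zero.
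\begin{enumerate}
\item The number $\psi(c)$ is zero or transcendental. It is zero if and only if $\cot(c)=0$, $\lambda_p(c)=0$ for all $p$, and $e_\chi(c)=0$ for all even $\chi$.
\item If $c$ is rational, then it is null if and only if $e_\chi(c)=0$ for all $\chi$.
\end{enumerate}
\end{Prop}
\begin{proof}
The first part follows from \eqref{EQN:PSI}, \eqref{EQN:COT} and Lemma \ref{LEM:BAKER}. In the second part, sufficiency follows from \eqref{EQN:PSI}.

Suppose that $c$ is null, and let $N$ be a common denominator of its points. Lemma \ref{LEM:BAKER} gives $e_\chi(c)=0$ for even $\chi$, and $\cot(c)=0$. The automorphism $\zeta_N\mapsto\zeta_N^u$ sends $\sqrt{-1}\cot\pi x$ to $\sqrt{-1}\cot\pi ux$, and $e_\chi(ux)=\overline{\chi}(u)e_\chi(x)$. Therefore \eqref{EQN:COT} gives
\[ \sum_{\chi\text{ odd}}\overline{\chi}(u)e_\chi(c)L(1,\chi)=0\qquad(u\in G_N). \]
By orthogonality and $L(1,\chi)\ne0$, we get $e_\chi(c)=0$ for odd $\chi$ as well.
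\end{proof}

\subsection{Reduction to the multiplication formula}
Each $D_p(z)$ is null. The converse below is a quantitative form of a standard reduction for distributions (compare \cite{KUBERT}). The decomposition into cosets in its proof is of the type found in \cite{DEBRUIJN}; see also the test for imprimitivity in \cite{BHARADWAJ}.

\begin{Lemma}\label{LEM:REWRITE}
Let $c$ be a null divisor of length at most $k$, all of whose points satisfy $d_0\mid d(x)\mid nd_0$. Then $c$ is a rational combination of at most $k(3n^2)^n$ divisors $D_\ell(z)$ with $\ell\mid n$. In particular, $c=0$ if $n=1$.
\end{Lemma}
\begin{proof}
Suppose $c\neq0$. Let $d$ be the largest order of a point of $c$, and define $f(a)=c(a/d)$ on $G_d$. For $\ell\mid d/d_0$, let $H_\ell$ be the kernel of $G_d\to G_{d/\ell}$, and let $E_\ell$ denote averaging over $H_\ell$.

Let $\chi$ be a character of $G_d$ which is non-trivial on each of these groups. Then $v_\ell(\cond\chi)=v_\ell(d)$ for all $\ell\mid d/d_0$. So every common multiple of $d_0$ and $\cond\chi$ is a multiple of $d$, and only points of order $d$ contribute to $e_\chi(c)$. It follows that $\sum_af(a)\overline{\chi}(a)=0$. This proves that
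\[ \prod_{\ell\mid d/d_0}(1-E_\ell)f=0. \]
In particular $d\ne d_0$, and
\[ f=\sum_{\ell}E_\ell\prod_{\ell'<\ell}(1-E_{\ell'})f, \]
where $\ell$ and $\ell'$ run over the primes dividing $d/d_0$. The summand indexed by $\ell$ is constant on cosets of $H_\ell$, and its support has at most $nk$ elements. Hence $f$ is a rational combination of the indicator functions of at most $n^2k$ such cosets.

A coset of $H_\ell$ corresponds to the set of solutions of order $d$ of an equation $\ell y=z$, where $d(z)=d/\ell$. There is at most one other solution, and it has order $d/\ell$. Adding multiples of at most $n^2k$ divisors $D_\ell(z)$ therefore removes all points of order $d$. The result is a null divisor of length at most $3n^2k$. The orders of its points are smaller than $d$ and satisfy the same divisibility conditions. The process ends after at most $n$ steps, which gives the stated bound.
\end{proof}

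\section{Proofs of Theorems \ref{TH:MANN} and \ref{TH:GENERAL}}\label{SEC:GENERAL}
The following proposition says that a short divisor which is not null is detected by a character highly ramified at $p$.

\begin{Prop}\label{PROP:SUPPORT}
Let $0\le i<j$. Let $g$ be a rational divisor of length $k$ which is not null, and all of whose points have order divisible by $p^j$. Suppose that $e_\chi(g)=0$ whenever $v_p(\cond\chi)>i$. Let $S$ be the set of primes which divide the orders of some, but not all, of the points of $g$. Then
\[ \frac{\varphi(p^j)}{\varphi(p^i)}\le k\prod_{\ell\in S}\frac{\ell}{\ell-1}. \]
\end{Prop}
\begin{proof}
The Euler factors in \eqref{EQN:E} at primes outside $S$ are non-zero and common to all points of $g$. Let $e'_\chi$ be obtained by omitting them, so that $e'_\chi(g)$ and $e_\chi(g)$ vanish together. For a point $x=a/d$ of $g$ with $\cond\chi\mid d$, we have
\begin{equation}\label{EQN:EXPAND}
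e'_\chi(x)=\frac d{\varphi(d)}\sum_t\frac{\mu(t)}t\chi(t)\overline{\chi}(a),
\end{equation}
where $t$ runs over the squarefree divisors of $d$ composed of primes in $S$. Note that $p\notin S$.

\textbf{A function with large support.} Among the characters with $e_\chi(g)\ne0$, choose $\chi_0$ so that the set $L$ of primes $\ell\ne p$ dividing its conductor is maximal under inclusion. Let $\xi$ be the product of the components of $\chi_0$ at the primes in $L$. Write the least common denominator of the points of $g$ as $p^\nu N_0N_1$, where $N_0$ is composed of the primes in $L$, and $N_1$ is prime to $pN_0$. On $G_{p^\nu}\times G_{N_1}$ define
\[ F(w,u)=\sum_{\cond\eta\mid p^\nu}\ \sum_{\cond\theta\mid N_1}e'_{\eta\xi\theta}(g)\,\eta(w)\theta(u). \]
This function is not zero, because $\chi_0$ occurs in the sum. By the maximality of $L$, only $\theta=1$ contributes. By hypothesis, only those $\eta$ with $\cond\eta\mid p^i$ contribute. Thus $F$ depends only on $w\bmod p^i$, and it is non-zero on a proportion at least $1/\varphi(p^i)$ of the group.

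\textbf{An upper bound for the support.} Insert \eqref{EQN:EXPAND} in the definition of $F$, and consider the contribution of one pair $(x,t)$. Put $d_1=\gcd(d,N_1)$. The contribution contains the factor $\xi(t)$, so it vanishes unless $t\mid d_1$. In that case, let $d_{1,t}$ be the largest divisor of $d_1$ prime to $t$.

The characters $\eta$ that occur are exactly those with $\cond\eta\mid p^{v_p(d)}$. Because of the factor $\theta(t)$, the characters $\theta$ that occur are exactly those with $\cond\theta\mid d_{1,t}$. By orthogonality, the contribution vanishes unless
\[ tw\equiv a\pmod{p^{v_p(d)}}\qquad\text{and}\qquad tu\equiv a\pmod{d_{1,t}}. \]
These conditions hold on a proportion at most $1/(\varphi(p^j)\varphi(d_{1,t}))$ of the group. Moreover
\[ \sum_t\frac1{\varphi(d_{1,t})}\le\prod_{\ell\in S,\ \ell\mid d_1}\Big(1+\frac1{\ell-1}\Big). \]
Summing over the $k$ points of $g$ and comparing with the lower bound, we obtain
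\[ \frac1{\varphi(p^i)}\le\frac k{\varphi(p^j)}\prod_{\ell\in S}\frac\ell{\ell-1}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:MANN}]
Let $g$ be the subsum of $c$ over the points with $v_p(d(x))\ge j$. It has length at most $k-1$, and by minimality it is not null. If $v_p(\cond\chi)>i$, then $e_\chi(g)=e_\chi(c)=0$. The set $S$ attached to $g$ consists of prime divisors of $n$ other than $p$, and $p\mid n$. Since $\varphi(p^j)/\varphi(p^i)\ge p^{j-i}(1-1/p)$, the theorem follows from Proposition \ref{PROP:SUPPORT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:GENERAL}]
A divisor of the form \eqref{EQN:GENERAL} has degree zero and satisfies $\psi(c)=\sum_j\alpha_jp_j\log p_j$. It is therefore a relation exactly when $\sum_{p_j=p}\alpha_j=0$ for every $p$.

A rational relation of length at most $k$ is null, so it is a sum of at most $k$ minimal null divisors with disjoint supports. It suffices to represent each of these, so let $c$ be minimal and let $n$ be as in Theorem \ref{TH:MANN}. We have $n>1$ by Lemma \ref{LEM:REWRITE}. If $p$ is the largest prime factor of $n$, then
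\[ p\prod_{\ell\le p}\Big(1-\frac1\ell\Big)\le p\,\frac{\varphi(n)}n\le k-1. \]
Hence all prime factors of $n$ are at most $Y(k)$.

Put $C=(k-1)\prod_{\ell\le Y(k)}\ell/(\ell-1)$. For each prime $\ell\mid n$, the function $v_\ell(d(x))$ takes at most $k$ values on the support. Applying Theorem \ref{TH:MANN} to each pair of consecutive values gives $\ell^{v_\ell(n)}\le C^{k-1}$. Thus $n\le C^{(k-1)Y(k)}$, and Lemma \ref{LEM:REWRITE} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:FAMILIES}]
Let $M=M(k)$ and write $z_j=p_jy_j$ in \eqref{EQN:GENERAL}. The points on the right side are then given by the expressions
\[ p_jy_j,\qquad y_j+\frac{a}{p_j}\qquad(1\le j\le M,\ 0\le a<p_j), \]
with coefficients $p_j\alpha_j$ and $-\alpha_j$ respectively. Choose the primes $p_j\le Y(k)$, a partition of these expressions into blocks, and a labelling of $k$ of the blocks by $1,\dots,k$. There are finitely many such choices.

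For each choice, require the expressions in each block to take the same value. This is a system of linear equations in $y\in(\Q/\Z)^M$ with an integer matrix. By the Smith normal form, its solutions form a computable finite union of linear sets. The values of the labelled blocks therefore range over finitely many linear sets $X$.

Next, require the total coefficient of each unlabelled block to vanish, and $\sum_{p_j=p}\alpha_j=0$ for all $p$. The total coefficients of the labelled blocks then range over a subspace $V$ of $\Q^k$. Every element of $X\times V$ gives a relation. By Theorem \ref{TH:GENERAL}, every rational relation of length $k$ arises in this way, on grouping the expressions according to their values.
\end{proof}

\begin{Rem}\label{REM:SHARP}
For an odd prime $p$, the relation $D_p(1/p)-D_p(-1/p)$ has length $2p+2$. It is not a combination of divisors $D_\ell(z)$ with $\ell\ne p$. Indeed, $v_p(d(x))$ is constant on each of those, so in any such combination the subsum with $v_p(d(x))=1$ is null. Here that subsum is $p[1/p]-p[-1/p]$, which is not null by Lemma \ref{LEM:REWRITE}.
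\end{Rem}

\section{Proof of Theorem \ref{TH:FIVE}}\label{SEC:FIVE}
All divisors in this section are rational. We first show that a relation of length at most five is a combination of the divisors $D_2(z)$, and then we list these combinations. For odd $m$, the \emph{$m$-part} of a divisor is its subsum over the points whose order is $m$ times a power of $2$.

\subsection{Divisors with a single odd part}
Let $g$ be equal to its $m$-part. Choose $J\ge1$ such that $2^Jm$ is a common denominator, and put $U=G_{2^J}$. For a point $x=a/(2^jm)$ in lowest terms, define a function $h_x$ on $U\times G_m$ as follows.
\begin{itemize}
\item If $j\ge1$, put $h_x(u,b)=\varphi(2^j)$ when $u\equiv a\bmod 2^j$ and $b\equiv a\bmod m$, and $h_x(u,b)=0$ otherwise. We call $x$ an \emph{even point over} $a\bmod m$.
\item If $j=0$, put $h_x(u,b)=F_a(b)$, where $F_a$ is the unique function on $G_m$ for which $2F_a(b)-F_a(2b)$ is the indicator function of $a$. We call $x$ an \emph{odd point}.
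\end{itemize}
Extend this definition linearly to obtain a real function $h_g$. For every character $\chi$ of $U\times G_m=G_{2^Jm}$, formula \eqref{EQN:E} gives
\begin{equation}\label{EQN:FOURIER}
e_\chi(g)=(2-\chi(2))\,\frac m{\varphi(m)}\prod_{p\mid m}\Big(1-\frac{\chi(p)}p\Big)\cdot\frac1{|U|}\sum_{u,b}h_g(u,b)\overline{\chi}(u,b).
\end{equation}
Hence $g$ is null if and only if $h_g=0$.

For $p\mid m$, let $H_p$ be the kernel of $G_m\to G_{m/p}$. Its order is $p-1$ if $v_p(m)=1$, and $p$ otherwise. By \eqref{EQN:FOURIER}, the function $h_g$ is $H_p$-invariant if and only if $e_\chi(g)=0$ whenever $p^{v_p(m)}\mid\cond\chi$.

If $g$ has $r$ odd points and $s$ even points, then $h_g$ has the form considered in the next lemma, with $\zeta=1$.

\begin{Lemma}\label{LEM:RUNS}
Let $|\zeta|=1$, and let $h(u,b)=F(b)+B(u,b)$ be a complex function on $U\times G_m$. Suppose that $A(b)=2F(b)-\zeta F(2b)$ is non-zero for at most $r$ values of $b$, and that $B(\cdot,b)\ne0$ for at most $s$ values of $b$.
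\begin{enumerate}
\item The support of $F$ is a union of at most $r$ sets, called runs, on each of which $|F|$ is injective. If $\zeta=1$ and $F$ is real, then $F$ has constant sign on each run.
\item If $h$ is non-zero and invariant under a subgroup $H$ of $G_m$, then $r+s\ge|H|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $F(b)\ne0$ and $A(b)=0$, then $F(2b)=2\zeta^{-1}F(b)$. Since $F$ is bounded, every $b$ in its support has a least $i\ge0$ with $A(2^ib)\ne0$. Then $F(b)=(\zeta/2)^iF(2^ib)$. Group the points $b$ according to the value of $2^ib$. Distinct points in one group have distinct exponents $i$, which proves the first part.

For the second part, suppose that $h(u,b_0)\ne0$. At each $b\in b_0H$, either $B(\cdot,b)\ne0$ or $F(b)=h(u,b_0)$. The latter happens at most once in each run.
\end{proof}

\begin{Lemma}\label{LEM:THREE}
Let $g$ be a divisor of length at most three which is equal to its $m$-part and is not null. Suppose that $e_\chi(g)=0$ whenever $m\mid\cond\chi$. Then the following hold.
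\begin{enumerate}
\item We have $3\mid m$, the function $h_g$ is $H_3$-invariant, and $g$ has length at least $|H_3|\ge2$.
\item If $m\ne3$ and $g$ has length $|H_3|$, then the points $x$ of $g$ have the same order, the same coefficient and the same value of $3x$.
\item We have $\deg g\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $h=h_g=F+B$, where $F$ comes from the $r$ odd points and $B$ from the $s$ even points.

(1) Let $m=m'm''$ with $m'$ and $m''$ coprime, and let $\eta$ be a character of $G_{m''}$. The twist $\sum_{b''}h(u,b',b'')\overline{\eta}(b'')$ is a function on $U\times G_{m'}$. It satisfies the hypotheses of Lemma \ref{LEM:RUNS} with the same $r,s$ and with $\zeta=\eta(2)$.

Suppose that $3\nmid m$, or that $h$ is not $H_3$-invariant. Then the twist by some character of conductor $3^{v_3(m)}$ is non-zero. Take the remaining primes $p\mid m$ in turn. As $|H_p|\ge4$, Lemma \ref{LEM:RUNS} shows that the current twist is not $H_p$-invariant. So it stays non-zero after a further twist by some character of conductor $p^{v_p(m)}$. We end with a non-zero function on $U$. By \eqref{EQN:FOURIER}, one of its Fourier coefficients gives a character $\chi$ with $m\mid\cond\chi$ and $e_\chi(g)\ne0$, a contradiction. The bound on the length now follows from Lemma \ref{LEM:RUNS}.

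(2) Put $H=H_3$, and let $C$ be a coset of $H$ on which $h(u,\cdot)\ne0$ for some $u$. Since $r+s=|H|$, the proof of Lemma \ref{LEM:RUNS} shows that the even points lie over $s$ distinct elements of $C$.

Suppose that $r$ and $s$ are both positive. Outside $C$, the function $F=h$ is $H$-invariant and takes each non-zero value at most $r<|H|$ times. So $F$ is supported in $C$. Since $m\ne3$, we have $2\notin H$, and the functions $F(b)$ and $F(2b)$ have disjoint supports. Thus the support of $F$ has $r/2$ elements. This gives $|C|\le r/2+s<|H|$, which is impossible.

If $s=0$, then the coefficient function $2F(b)-F(2b)$ of $g$ is $H$-invariant, and the assertion follows. If $r=0$, there is one even point over each $b\in C$, and the functions $B(\cdot,b)$ coincide. So these points have the same coefficient and the same order $2^jm$, and their numerators agree modulo $2^j$ and modulo $m/3$. The assertion follows again.

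(3) Suppose that $\deg g=0$, and let a tilde denote the mean over $u\in U$. The function $\widetilde h=F+\widetilde B$ is $H$-invariant and has sum zero. If it is not zero, it is positive on one coset of $H$ and negative on another. Each element of these two cosets either lies under an even point or satisfies $F=\widetilde h$. By Lemma \ref{LEM:RUNS}(1), a run contains at most one element of the second kind. Hence $r+s\ge2|H|\ge4$, which is false.

Therefore $F=-\widetilde B$ and $h=B-\widetilde B$. Let $C$ be a coset on which $h$ does not vanish identically. Each element of $C$ lies under an even point. If $r=0$, then $\widetilde B=0$, so each element of $C$ lies under at least two even points, and $s\ge4$. We conclude that $r=1$ and $s=|H|=2$.

Let $C=\{b_1,b_2\}$, and let $c_i$ be the coefficient of the even point over $b_i$. Then $F(b_i)=-c_i$. There is only one run, so $c_1$ and $c_2$ are distinct and have the same sign. On the other hand, $h(\cdot,b_i)=c_i(f_i-1)$, where $f_i$ is a positive multiple of the indicator function of a proper subset of $U$. Both functions $f_i-1$ have minimum $-1$. The equality $h(\cdot,b_1)=h(\cdot,b_2)$ therefore forces $c_1=c_2$, a contradiction.
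\end{proof}

\subsection{Elimination of the odd primes}
\begin{Prop}\label{PROP:DUPLICATION}
Every rational relation $c$ of length at most five is a rational combination of divisors $D_2(z)$.
\end{Prop}
\begin{proof}
By Lemma \ref{LEM:REWRITE}, it is enough to show that every $m$-part of $c$ is null. Let $c'$ be the sum of the $m$-parts which are not null, and suppose that $c'\ne0$. Since $c'$ is null, it has at least two such parts. For odd $p$, the function $\lambda_p$ is constant on each $m$-part, and the discarded parts have degree zero. Hence $\lambda_p(c')=0$ for all odd $p$.

Let $p$ be an odd prime for which $v_p(d(x))$ is not constant on $c'$. Let $j$ be its largest value, and let $g$ be the subsum where this value is attained. Then
\begin{equation}\label{EQN:TOP}
e_\chi(g)=0\quad\text{whenever }p^j\mid\cond\chi.
\end{equation}
The equations $\deg c'=\lambda_p(c')=0$ show that
\begin{equation}\label{EQN:TWOLEVELS}
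\deg g=\deg(c'-g)=0\quad\text{if }v_p(d(x))\text{ takes only two values on }c'.
\end{equation}
In all cases, then, $c'-g$ has length at least two, and $g$ has length at most three.

Call a non-zero $m$-part of a divisor \emph{maximal} if there is no non-zero $m'$-part with $m'$ a proper multiple of $m$. Suppose that a divisor is null, or that it satisfies \eqref{EQN:TOP} and all its points have order divisible by $p^j$. Then each maximal $m$-part is annihilated by all $e_\chi$ with $m\mid\cond\chi$. So Lemma \ref{LEM:THREE} applies to any such part which is not null and has length at most three.

\textbf{The case $p\ge5$.} If $g$ had only one part, then $h_g$ would be non-zero and $H_p$-invariant by \eqref{EQN:TOP}, contrary to Lemma \ref{LEM:RUNS}. So $g$ has at least two parts. By Lemma \ref{LEM:THREE}, a maximal $m$-part of $g$ has length two, $v_3(m)=1$, and
\[ g=\alpha[x]+\alpha[x']+\beta[z],\qquad 3x=3x'=w, \]
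where $z$ is not in the $m$-part. Let $w'$ be the third solution of $3y=w$. The divisor
\[ g'=g+\alpha D_3(w)=3\alpha[w]-\alpha[w']+\beta[z] \]
also satisfies \eqref{EQN:TOP}, and the orders of $w$ and $w'$ have odd part $m/3$.

Suppose that the order of $z$ has a different odd part. Then $g'$ has two parts, and neither is null, since their degrees are $2\alpha$ and $\beta$. One has length one, and the other has orders prime to $3$. By Lemma \ref{LEM:THREE}(1), neither can be maximal, which is absurd.

So $g'$ has a single part, and $h_{g'}$ is $H_p$-invariant. By Lemma \ref{LEM:RUNS} we have $h_{g'}=0$. Hence $g'$, $g$ and $c'-g$ are null. But $c'-g$ has length two and none of its non-zero parts is null. It therefore has a maximal part of length one, contrary to Lemma \ref{LEM:THREE}(1).

\textbf{The case $p=3$.} We now know that the odd parts of the orders in $c'$ differ only by powers of $3$. So $g$ is a single part, and $\deg g\ne0$ by Lemma \ref{LEM:THREE}(3). By \eqref{EQN:TWOLEVELS}, the function $v_3(d(x))$ takes at least three values. Thus $j\ge2$ and $|H_3|=3$. By Lemma \ref{LEM:THREE}(2), $g$ consists of three points with the same order and the same coefficient. It follows that $c'=c$. After scaling, we have
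\[ c=g+c_1[x_1]+c_0[x_0],\qquad\deg g=1,\qquad j>j_1>j_0, \]
where $j_i=v_3(d(x_i))$.

Let $x$ be any point of $g$. The equations $\deg c=\lambda_3(c)=0$ give
\[ c_0=\frac{\lambda_3(x)-\lambda_3(x_1)}{\lambda_3(x_1)-\lambda_3(x_0)}>0,\qquad c_1=-(1+c_0). \]
The equation $\lambda_2(c)=0$ reads $(1+c_0)\lambda_2(x_1)=\lambda_2(x)+c_0\lambda_2(x_0)$. So $d(x_1)$ is even whenever $d(x)$ is even.

Take a character $\chi$ of conductor $3^{j_1}$. Then $e_\chi(x_0)=0$ and $e_\chi(x_1)\ne0$. The orders of $x$ and $x_1$ have the same odd prime factors. The prime $2$, when present, contributes to \eqref{EQN:E} a factor $2-\chi(2)$ of absolute value at least $1$. Hence $|e_\chi(x)|\le|e_\chi(x_1)|$, and
\[ |e_\chi(g)|\le|e_\chi(x_1)|<|c_1e_\chi(x_1)|. \]
This contradicts $e_\chi(c)=0$.
\end{proof}

\subsection{The list}
\begin{proof}[Proof of Theorem \ref{TH:FIVE}]
By Proposition \ref{PROP:DUPLICATION}, we must find the non-zero divisors $c=\sum_z\alpha(z)D_2(z)$ of length at most five with $\sum_z\alpha(z)=0$. Every divisor of this form is a relation. Its coefficients are
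\[ c(y)=2\alpha(y)-\alpha(2y). \]
Let $X$ be the support of $\alpha$ and $n=|X|\ge2$. Let $r$ be the number of $z\in X$ with $2z\notin X$. Let $s$ be the number of $z\in X$ with $2z\in X$ and $\alpha(2z)\ne2\alpha(z)$.

The support of $c$ contains $r+s$ points of $X$. It also contains every $y\notin X$ with $2y\in X$, and there are $2n-(n-r)$ of these. So $c$ has length $n+2r+s$.

Starting from any $z\in X$, follow the sequence $z,2z,4z,\dots$ for as long as $\alpha$ doubles. We stop at a point counted by $r$ or $s$, at which $\alpha$ has the sign of $\alpha(z)$. Since $\alpha$ takes both signs, $r+s\ge2$. As also $r+s\le n$, only three cases remain.
\begin{itemize}
\item $(n,r,s)=(2,0,2)$. The set $X$ is stable under doubling, so it is $\{0,\frac12\}$ or $\{\frac13,\frac23\}$. This gives the two relations of length four.
\item $(n,r,s)=(2,1,1)$. Here $X=\{0,2y\}$ with $4y\ne0$, or $X=\{2y,4y\}$ with $4y\ne0$ and $6y\ne0$. We obtain the two families $D_2(0)-D_2(2y)$ and $D_2(4y)-D_2(2y)$.
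\item $(n,r,s)=(3,0,2)$. The cycles of the doubling map of length at most three are $\{0\}$, $\{\frac13,\frac23\}$ and $\pm\{\frac17,\frac27,\frac47\}$. So $X$ is one of the seven sets
\[ \pm\{0,\tfrac12,\tfrac14\},\qquad\{0,\tfrac13,\tfrac23\},\qquad\pm\{\tfrac16,\tfrac13,\tfrac23\},\qquad\pm\{\tfrac17,\tfrac27,\tfrac47\}. \]
Exactly one $z\in X$ satisfies $\alpha(2z)=2\alpha(z)$, and $z\ne0$. Writing $X=\{z,2z,z'\}$, we see that $c$ is a multiple of
\[ D_2(z)+2D_2(2z)-3D_2(z'). \]
There are $4+2+6+6=18$ choices of $(X,z)$. Expanding them gives the relations in the third part of the theorem. \qedhere
\end{itemize}
\end{proof}

\section{Algebraic coefficients}\label{SEC:ALGEBRAIC}
Let $\mathcal V$ be the space of divisors $b$ such that $\lambda_p(b)=0$ for all $p$ and $e_\chi(b)=0$ for all even $\chi$, including $\chi=1$. These conditions do not distinguish $[x]$ from $[-x]$. They are permuted by $\mathrm{Gal}(\bQ/\Q)$, so the elements of $\mathcal V$ supported in a given finite set have a basis of rational divisors. By Proposition \ref{PROP:CRITERION}, a divisor $c$ is a relation if and only if $c\in\mathcal V$ and $\cot(c)=0$.

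\begin{Lemma}\label{LEM:EVEN}
Let $b\in\mathcal V$ be non-zero of length at most three, and suppose that no two of its points are negatives of each other. Then $b$ is a multiple of $[0]-3[\frac12]+2[\pm\frac14]$.
\end{Lemma}
\begin{proof}
The points cannot all have the same order $d$, because the even characters span the functions on $G_d/\{\pm1\}$. Let $p$ be any prime for which $v_p(d(x))$ is not constant on $b$. If it took two values, the equations $\deg b=\lambda_p(b)=0$ would force both corresponding subsums to have degree zero. This is impossible, since one of them has length one.

So it takes three values, and the largest is some $j\ge2$. Unless $p^j=4$, there is an even character $\chi$ of conductor $p^j$, and exactly one point contributes to $e_\chi(b)$. Hence $p^j=4$, and the three orders are $m$, $2m$ and $4m$ with $m$ odd.

If $m>1$, the product of the odd character of conductor $4$ with an odd character of $G_m$ gives the same contradiction. So $m=1$, and the equations $\deg b=\lambda_2(b)=0$ determine $b$ up to a scalar.
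\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:ALGEBRAIC}]
We have $c\in\mathcal V$ if and only if $c+c^-\in\mathcal V$. In that case $c+c^-$ is a combination of rational elements $b\in\mathcal V$ supported in its support. We may replace each $b$ by $(b+b^-)/2$, which is a relation. Conversely, all relations lie in $\mathcal V$. This proves the first part.

The divisors in the second part are relations, by Theorem \ref{TH:FIVE} and the reflection formula. Conversely, let $c\neq0$ be a relation of length at most four. Let $b\in\mathcal V$ be obtained from $c$ by replacing each point $x$ with whichever of $\pm x$ lies in $[0,\frac12]$.

If $b=0$, then $c=\alpha([x]-[-x])+\beta([y]-[-y])$ with $0<x<y<\frac12$. The equation $\cot(c)=0$ gives the second form in the theorem.

Suppose that $b\ne0$ has length at most three. By Lemma \ref{LEM:EVEN}, the support of $c$ contains $0$, $\frac12$ and at least one of $\pm\frac14$. Any point other than these four would have to occur together with its negative, which the length does not allow. Now $\cot(c)=0$ gives $c(\frac14)=c(\frac34)$, and we obtain the first form.

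Finally, suppose that $b$ has length four, so that no two points of $c$ are negatives of each other. Consider the subspace of $\mathcal V$ supported on these four points. If it has dimension one, then $c$ is a multiple of a rational relation. But both relations of length four in Theorem \ref{TH:FIVE} contain a pair of opposite points. If it has dimension at least two, then for each of the four points it contains a non-zero element omitting that point. By Lemma \ref{LEM:EVEN}, each such element contains the point $0$. So $0$ is one of the four points, and omitting it gives a contradiction.
\end{proof}

\section{Some additional comments}\label{SEC:COMMENTS}
\begin{itemize}
\item The value of $M(k)$ given by our proof is very large, so Corollary \ref{COR:FAMILIES} is not a practical way to produce tables. We have written out the list only for $k\le5$.
\item Proposition \ref{PROP:DUPLICATION} does not extend to length six. The relation
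\[ D_3(\tfrac14)-D_3(\tfrac34)=4[\tfrac14]-4[\tfrac34]-[\tfrac1{12}]-[\tfrac5{12}]+[\tfrac7{12}]+[\tfrac{11}{12}] \]
has a $1$-part which is not null, so it does not follow from the duplication formula.
\item We do not know whether the factor $\log k$ in the bound for $Y(k)$ can be removed from Theorem \ref{TH:GENERAL}. The exact analogue of Mann's theorem would say that every null divisor of length $k$ is a combination of divisors $D_p(z)$ with $p\le k$.
\item Let $w$ be an algebraic valued function of period $q$. Splitting a convergent series $\sum w(n)P(n)/Q(n)$ into residue classes modulo $q$ leads to a divisor of length at most $q\deg Q$. Theorems \ref{TH:GENERAL} and \ref{TH:ALGEBRAIC} therefore apply to such series as well, including the alternating sums considered in \cite{ST}.
\end{itemize}

\end{document}
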